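\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\EE{{\mathscr{E}}}
\def\FF{{\mathscr{F}}}
\def\CC{{\mathscr{C}}}
\def\DD{{\mathscr{D}}}
\def\JJ{{\mathscr{J}}}
\def\RR{{\mathbb{R}}}
\def\bs{{\mathtt{s}}}
\def\bS{{\mathbf{S}}}
\def\ff{{\mathfrak{f}}}
\newcommand{\en}[1]{\mu_{\langle #1\rangle}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Regular Dirichlet extensions]{Existence and structure of regular Dirichlet extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

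\begin{abstract}
Li, Sun and Ying described the inclusions between one-dimensional symmetric diffusions through effective intervals and scale measures. We adapt their operations to study regular Dirichlet extensions beyond the line. Our first result settles the existence problem on every state space: a regular Dirichlet form has no proper regular extension exactly when its domain contains all compactly supported continuous functions of finite jump energy, and this never happens if the form has a diffusion part. Next we prove that every non-degenerate symmetric diffusion on $\RR^d$, in particular every regular extension of Brownian motion, has at most countably many irreducible components and has a transition density. No bounds on the coefficients are assumed. Finally, we describe all regular extensions of $d$-dimensional Brownian motion by matrix-valued scale measures.
\end{abstract}

\maketitle

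\tableofcontents

\section{Introduction}

Let $E$ be a locally compact separable metric space carrying a Radon measure $m$ of full support. A regular Dirichlet form on $L^2(E,m)$ determines an $m$-symmetric Hunt process, and we pass freely from one to the other. Our references for the general theory are \cite{CF12,FOT11}.

Suppose that $(\EE,\FF)$ and $(\EE',\FF')$ are both regular on $L^2(E,m)$, and that
\[
\FF\subset\FF',\qquad \EE'=\EE\ \text{ on }\FF\times\FF .
\]
The second form is then called a \emph{regular Dirichlet extension}, or \emph{D-extension}, of the first, and the first a \emph{D-subspace} of the second. The extension is \emph{proper} if $\FF'\ne\FF$.

This relation was introduced by Fang, Fukushima and Ying \cite{FFY05}. For Brownian motion on the line, the irreducible D-extensions were found in \cite{FHY10}, and all D-extensions by Li and Ying \cite{LY19a}. Such an extension splits into at most countably many irreducible diffusions, each living on an \emph{effective interval} with its own scale function; see also \cite{LY19b}. Li, Sun and Ying \cite{LSY} combined these scale functions into one \emph{scale measure}. They showed that every inclusion between diffusions on the line results from two operations. The \emph{scale-shrink} multiplies the scale measure by an indicator function, and the \emph{interval-merge} joins effective intervals across a nowhere dense set. Related results for traces of Brownian motion are in \cite{LY19a,LY23}.

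Qian, Ying and Zheng \cite[\S1]{QYZ} list three basic questions, for subspaces and for extensions alike. For extensions they ask whether a given form has a proper one, how all of them can be described, and how their processes relate to the original process. The results of \cite{QYZ} concern subspaces of L\'evy processes on the line. To our knowledge, the existence of extensions has been decided only for special classes of forms, and no structure theorem for extensions of Brownian motion is available in any dimension $d\ge2$.

We prove three main results. The first, Theorem~\ref{THM1}, answers the existence question for every regular Dirichlet form. There is no proper D-extension if and only if $\FF$ contains every function in $C_c(E)$ of finite jump energy, and this condition forces the strongly local part to vanish. The proof uses the operations of \cite{LSY}. A general state space has no scale, but the range of a function has one. We shrink that scale repeatedly, restoring its mass each time, until the function is locally constant off a closed set that carries no energy. We then undo an interval-merge, by splitting the state space along this set. The model is the Cantor function which keeps effective intervals apart in \cite[Example~5.8]{LSY}.

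The second result, Theorem~\ref{THM2}, supplies the counterpart of effective intervals in $\RR^d$. Every D-extension of Brownian motion has at most countably many irreducible components and has a transition density. Its functions are approximately differentiable, and their energy is the Dirichlet integral of the approximate gradient plus a part carried by a Lebesgue null set. The theorem is proved for all diffusions whose coefficient matrix is invertible almost everywhere. It therefore applies to the closure of any closable form $\frac12\int|\nabla u|^2\rho\,dx$ on $L^2(\rho\,dx)$, with no integrability assumption on $1/\rho$. The closest earlier work we know in this direction is that of Ba and Mathieu \cite{BM15}, who obtain a weighted Sobolev inequality for periodic $\rho$ when $\rho+1/\rho$ is locally integrable.

The third result, Theorem~\ref{THM3}, describes all D-extensions of Brownian motion in every dimension. On the line, the scale measure of an extension is Lebesgue measure plus a singular measure. In $\RR^d$ the same statement holds for a matrix of measures indexed by countably many families of curves. No closability condition has to be imposed on these data.

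Several tools come from elsewhere. The splitting is a variant of the active reflected Dirichlet space \cite[Chapter~6]{CF12}. Lemma~\ref{LMconst} is a bounded version of Allard's strong constancy lemma \cite{Al86}. Rigidity of this kind underlies the work of De~Philippis and Rindler \cite{DR16}, which Eriksson-Bique and Murugan \cite{EM25} applied to Dirichlet forms. Proposition~\ref{PROpt} is an inequality of Haj\l asz type \cite{Ha96}. The decomposition of vector fields into curves goes back to Smirnov \cite{Sm93}, and we use the version of Ambrosio and Trevisan \cite{AT14}.

In \S\ref{SEC2} we collect the facts on energy measures that are needed later. The three results are proved in \S\ref{SEC3}, \S\ref{SEC4} and \S\ref{SEC5}, and \S\ref{SEC6} compares them with the one-dimensional theory.

\subsection*{Notations}
For a bilinear form $Q$ we write $Q(u)=Q(u,u)$, and $\EE_1(u)=\EE(u)+\|u\|^2_{L^2(m)}$. The generator of $(\EE,\FF)$ is $(L,\DD(L))$, and $\CC:=\FF\cap C_c(E)$. In $\RR^d$, the open and closed balls are $B(z,r)$ and $\bar B(z,r)$, the unit ball is $B_1$, and the coordinate functions are $x_1,\dots,x_d$. The Lebesgue measure of a set $A$ is $|A|$, and `a.e.' without qualification refers to this measure. A constant $C_d$ depends only on $d$ and may change from line to line.

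\section{A review of energy measures}\label{SEC2}

Let $(\EE,\FF)$ be regular on $L^2(E,m)$. The Beurling--Deny formula reads
\begin{equation}\label{EQBD}
\begin{aligned}
\EE(u)&=\tfrac12\en{u}(E)+\JJ(u),\qquad u\in\CC,\\
\JJ(u)&:=\int_{\{x\ne y\}}(u(x)-u(y))^2J(dx,dy)+\int_E u^2\,dk .
\end{aligned}
\end{equation}
Here $J$ is the symmetric jump measure, $k$ is the killing measure, and $\en{u}=\en{u,u}$ is the energy measure of the strongly local part. The finite signed measure $\en{u,v}$ is defined and bilinear for all $u,v\in\FF$. One has $\en{u}\ge0$ and $\en{u}(E)\le2\EE(u)$, with equality for strongly local forms. We use the following facts from \cite[\S3.2]{FOT11} and \cite[Theorem~4.3.8]{CF12}.
\begin{itemize}
\item[(M1)] $|\en{u,v}|(A)^2\le\en{u}(A)\en{v}(A)$ for Borel sets $A$. Hence $\EE_1$-convergence of functions implies convergence of their energy measures in total variation.
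\item[(M2)] If $u$ is constant on an open set $U$, then $\en{u}(U)=0$.
\item[(M3)] If $u=(u_1,\dots,u_n)\in\CC^n$, $\phi\in C^1(\RR^n)$ and $\phi(0)=0$, then $\phi(u)\in\CC$ and $\en{\phi(u),v}=\sum_i\partial_i\phi(u)\,\en{u_i,v}$ for $v\in\FF$.
\item[(M4)] $\en{u}$ charges no set of zero capacity. If $u$ is bounded, with quasi-continuous version $\tilde u$, then $\en{u}(\{\tilde u=t\})=0$ for every $t\in\RR$.
\end{itemize}
A \emph{contraction} is a $1$-Lipschitz map $\phi:\RR\to\RR$ with $\phi(0)=0$. By (M3), smoothing and weak lower semicontinuity, $\en{\phi(u)}\le\en{u}$ for $u\in\CC$.

A continuous function $w$ is \emph{locally in $\CC$} on an open set $G$ if $\chi w\in\CC$ for all $\chi\in\CC$ with $\supp\chi\subset G$. By (M2), the measures $\en{w}$ and $\en{w,v}$ are then well defined on $G$, and the rules above hold locally.

By \cite[Theorem~2.1]{LY15}, a form and its D-extensions have the same $J$ and $k$. Thus a D-extension of a strongly local form is strongly local. In that case the two forms also give the same energy measure to $u\in\CC$, since $\int f\,d\en{u}=2\EE(uf,u)-\EE(u^2,f)$ for $f\in\CC$.

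All our extensions are produced by the next lemma.

\begin{lemma}\label{LMext}
Let $Q$ be a nonnegative symmetric bilinear form on a linear space $\DD\subset C_c(E)$. Assume that
\begin{itemize}
\item[(a)] $\DD$ contains a core of $(\EE,\FF)$ on which $Q=\EE$;
\item[(b)] $\phi(u)\in\DD$ and $Q(\phi(u))\le Q(u)$ for all $u\in\DD$ and all $C^1$ contractions $\phi$;
\item[(c)] $Q(u)\le\liminf_nQ(u_n)$ whenever $u_n,u\in\DD$ and $u_n\to u$ in $L^2(E,m)$.
\end{itemize}
Then $(Q,\DD)$ is closable, and its closure is a D-extension of $(\EE,\FF)$.
\end{lemma}

\begin{proof}
If $(u_n)$ is $Q$-Cauchy and tends to $0$ in $L^2$, then (c) gives $Q(u_n)\le\liminf_lQ(u_n-u_l)\to0$. So $Q$ is closable. By (b) and \cite[Theorem~3.1.1]{FOT11}, the closure is a Dirichlet form. By (a), it is regular and extends $(\EE,\FF)$.
\end{proof}

\section{Existence of proper D-extensions}\label{SEC3}

In this section $(\EE,\FF)$ is an arbitrary regular Dirichlet form. Set
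\[
\CC^J:=\{u\in C_c(E):\JJ(u)<\infty\}.
\]
This space contains $\CC$. We introduce two operations and then combine them.

\subsection{Repeated scale-shrink}

The first operation acts on the range of a function. It flattens the function at an arbitrarily small cost in jump energy.

\begin{lemma}\label{LMshrink}
Let $u\in\CC^J$, let $\nu$ be a finite Borel measure on $E$, and let $\varepsilon>0$. There are $v\in\CC^J$ and an open set $G$ with $\nu(E\setminus G)=0$ such that $v$ is locally constant on $G$, $\supp v\subset\supp u$, and
\[
\|v-u\|_\infty+\JJ(v-u)^{1/2}\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $K_0=[-M,M]$ with $M>\|u\|_\infty$. We construct decreasing sets $K_n$, each a finite union of disjoint compact intervals of positive length, and put
\[
\bs_n(t):=4^n\int_0^t1_{K_n}(y)\,dy,\qquad t\in\RR .
\]
Note that $\bs_0\circ u=u$.

Given $K_n$, cut each of its components into $N$ equal intervals, and each of these into four closed quarters. The union of the first quarters is disjoint from the union of the third quarters. So one of the two unions, which we call $K_{n+1}$, satisfies
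\begin{equation}\label{EQhalf}
\nu(u^{-1}(K_{n+1}))\le\tfrac12\,\nu(u^{-1}(K_n)).
\end{equation}
The function $\psi=\bs_{n+1}-\bs_n$ vanishes at $0$ and is $4^{n+1}$-Lipschitz, whatever $N$ is. Its derivative vanishes off $K_n$ and has integral zero over each of the small intervals. Hence $\|\psi\|_\infty\to0$ as $N\to\infty$. The integrands in $\JJ(\psi\circ u)$ are at most $16^{n+1}$ times those in $\JJ(u)$, so $\JJ(\psi\circ u)\to0$ by dominated convergence. Fix $N$ so large that
\[
\|\psi\|_\infty+\JJ(\psi\circ u)^{1/2}\le2^{-n-1}\varepsilon .
\]

The functions $\bs_n$ converge uniformly to a continuous function $\bs$ with $\bs(0)=0$. Put $v=\bs\circ u$. Then $\supp v\subset\supp u$, and the required estimate follows from the triangle inequality and Fatou's lemma. For $l\ge n$, the function $\bs_l$ is constant on each component of $\RR\setminus K_n$. Thus $\bs$ is locally constant off $K=\bigcap_nK_n$, and $v$ is locally constant on $G=u^{-1}(\RR\setminus K)$. Finally, \eqref{EQhalf} gives $\nu(E\setminus G)=0$.
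\end{proof}

\subsection{Splitting operation}

\begin{definition}
An open set $G$ \emph{carries} $(\EE,\FF)$ if $J$ is concentrated on $G\times G$, and $k$ and all the measures $\en{u}$, $u\in\FF$, are concentrated on $G$. For such a set, let $\CC^G$ consist of those $w\in\CC^J$ which are locally in $\CC$ on $G$ and satisfy $\en{w}(G)<\infty$. Put
\[
\EE^G(w):=\tfrac12\en{w}(G)+\JJ(w),\qquad w\in\CC^G .
\]
\end{definition}

The measures $J$ and $k$ may charge $m$-null sets, so the closability of $\EE^G$ requires proof even for a pure jump form.

\begin{proposition}\label{PROsplit}
If $G$ carries $(\EE,\FF)$, then $(\EE^G,\CC^G)$ is closable and its closure is a D-extension of $(\EE,\FF)$. Moreover, $\CC^G$ contains every $v\in\CC^J$ which is locally constant on $G$.
\end{proposition}

\begin{proof}
We verify the conditions of Lemma~\ref{LMext}. Condition (a) holds with the core $\CC$, by \eqref{EQBD}.

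Let $w\in\CC^G$ and let $\phi$ be any contraction. Given $\chi\in\CC$ supported in $G$, choose $\chi'\in\CC$ supported in $G$ and equal to $1$ near $\supp\chi$. Then $\chi\phi(w)=\chi\phi(\chi'w)\in\CC$. Hence $\phi(w)\in\CC^G$ and $\EE^G(\phi(w))\le\EE^G(w)$, which gives (b).

For (c), it suffices to show that $\EE^G(w)\le c$ whenever $w_n,w\in\CC^G$, $w_n\to w$ in $L^2$, and $\EE^G(w_n)\le c$ for all $n$. After truncation we may assume that $\|w_n\|_\infty\le\|w\|_\infty$. Let $U$ be an open set with compact closure in $G$, and define
\[
Q_U(f):=\tfrac12\en{f}(U)+\int_{U\times U}(f(x)-f(y))^2J(dx,dy)+\int_Uf^2dk .
\]
This quantity depends only on $f|_U$. On $\CC$ we have $Q_U\le\EE$. So $Q_U^{1/2}$ extends to a continuous seminorm on $\FF$, which is weakly lower semicontinuous.

Choose $\chi\in\CC$ supported in $G$, with $0\le\chi\le1$ and $\chi=1$ on $U$. By the Leibniz rule,
\[
\EE(\chi w_n)\le2\EE^G(w_n)+2\|w\|_\infty^2\EE(\chi).
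\]
Therefore $\chi w_n\to\chi w$ weakly in $\FF$, and
\[
Q_U(w)=Q_U(\chi w)\le\liminf_nQ_U(\chi w_n)=\liminf_nQ_U(w_n)\le c .
\]
Since $G$ carries the form, $Q_U(w)\uparrow\EE^G(w)$ as $U\uparrow G$. This proves (c).

Lastly, let $v\in\CC^J$ be locally constant on $G$, and let $\chi\in\CC$ be supported in $G$. Then $\supp\chi$ is a finite union of disjoint compact sets on each of which $v$ is constant. By regularity, some $f\in\CC$ agrees with $v$ on $\supp\chi$. So $\chi v=\chi f\in\CC$. By (M2), $\en{v}(G)=0$, and hence $v\in\CC^G$.
\end{proof}

\begin{example}\label{EXAcantor}
Let $K$ be the standard Cantor set, and let $\mathfrak c$ be the Cantor function, equal to $1$ on $[1,\infty)$. The set $G=\{x\in\RR^d:|x|\notin K\}$ carries the form of Brownian motion. The function $1-\mathfrak c(|x|)$ is not in $H^1(\RR^d)$, but it lies in $\CC^G$ and has zero energy there.
\end{example}

\subsection{The existence criterion}

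\begin{theorem}\label{THM1}
For a regular Dirichlet form $(\EE,\FF)$ on $L^2(E,m)$, the following are equivalent:
\begin{itemize}
\item[(1)] $(\EE,\FF)$ has no proper D-extension;
\item[(2)] $\CC^J\subset\FF$;
\item[(3)] $\CC^J\subset\FF$, and the strongly local part of $\EE$ vanishes.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (3) implies (2). Assume (2), and let $(\EE',\FF')$ be a D-extension. It has the same $J$ and $k$, so $\FF'\cap C_c(E)\subset\CC^J\subset\FF$. Since $\FF$ is closed in $\FF'$ and the extension is regular, $\FF'=\FF$. Thus (2) implies (1).

Now assume (1). Let $(f_n)$ be a dense sequence in $\FF$. Let $\nu$ be the sum of three finite measures: a series $\sum_nc_n\en{f_n}$ with all $c_n>0$, a measure equivalent to $k$, and the first marginal of a finite measure equivalent to $J$. By (M1) and the symmetry of $J$, every open set of full $\nu$-measure carries $(\EE,\FF)$.

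Fix $u\in\CC^J$, and let $v_n$ and $G_n$ be given by Lemma~\ref{LMshrink} with $\varepsilon=1/n$. By Proposition~\ref{PROsplit}, $v_n$ belongs to a D-extension. So $v_n\in\FF$ by (1). The measure $\en{v_n}$ vanishes on $G_n$ by (M2), and it vanishes off $G_n$ because $G_n$ carries the form. Therefore
\[
\EE(v_n-v_l)=\JJ(v_n-v_l)\longrightarrow0\qquad\text{as }n,l\to\infty .
\]
Also $v_n\to u$ uniformly, with supports in $\supp u$, and hence in $L^2(E,m)$. It follows that $u\in\FF$ and $\en{u}=\lim_n\en{v_n}=0$. Since $\CC\subset\CC^J$, this proves (3).
\end{proof}

Call a D-extension \emph{maximal} if it has no proper D-extension itself.

\begin{corollary}
A form with a nonzero strongly local part always has a proper D-extension. A maximal D-extension of $(\EE,\FF)$ exists if and only if the strongly local part of $\EE$ vanishes and $(\JJ,\CC^J)$ is closable on $L^2(E,m)$. It is then unique, and equals the closure of $(\JJ,\CC^J)$.
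\end{corollary}

\begin{proof}
The first assertion is contained in Theorem~\ref{THM1}. If $(\EE',\FF')$ is maximal, the theorem shows that $\FF'\cap C_c(E)=\CC^J$ and that $\EE'=\JJ$ on this space. So $(\EE',\FF')$ is the closure of $(\JJ,\CC^J)$, and $\EE=\JJ$ on $\CC$. Conversely, under the two conditions this closure is a D-extension. It contains $\CC^J$, so it is maximal.
\end{proof}

\begin{example}
A symmetric L\'evy process on $\RR^d$ has a proper D-extension if and only if its Gaussian part is nonzero. Indeed, the Gaussian part gives the strongly local part of the form. When it vanishes, Plancherel's theorem gives $\FF=\{u\in L^2(\RR^d):\JJ(u)<\infty\}$, and this contains $\CC^J$.
\end{example}

\section{Effective components of diffusions on $\RR^d$}\label{SEC4}

\subsection{Basic assumption}

Let $(\EE,\FF)$ be a regular and strongly local Dirichlet form on $L^2(\RR^d,m)$ with $C_c^\infty(\RR^d)\subset\FF$. The coordinate functions are then locally in $\CC$. Let $a_{ij}$ be the Lebesgue density of the absolutely continuous part of $\en{x_i,x_j}$.

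\begin{definition}
Such a form is \emph{non-degenerate} if $m=\rho\,dx$ for some Borel function $\rho$, and the matrix $a=(a_{ij})$ is invertible $m$-a.e.
\end{definition}

By \S\ref{SEC2}, every D-extension of a non-degenerate form is non-degenerate, with the same matrix $a$. This applies in particular to the D-extensions of Brownian motion.

Recall that a Borel set $A$ is \emph{invariant} if multiplication by $1_A$ commutes with the semigroup. Invariant sets form a $\sigma$-field. We call an atom of this $\sigma$-field, modulo $m$-null sets, an \emph{effective component}. The restriction of the form to an effective component is irreducible.

\begin{theorem}\label{THM2}
Let $(\EE,\FF)$ be non-degenerate.
\begin{itemize}
\item[(1)] Up to an $m$-null set, $\RR^d$ is the disjoint union of at most countably many effective components.
\item[(2)] Every $u\in\FF$ has an approximate gradient $\nabla u$ at $m$-almost every point. The Lebesgue density of the absolutely continuous part of $\en{u}$ equals $a\nabla u\cdot\nabla u$, $m$-a.e.
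\item[(3)] Let $p_t(x,dy)$ be the transition function of the associated diffusion. There is a set $N$ of zero capacity such that $p_t(x,\cdot)\ll m$ for all $t>0$ and $x\notin N$.
\end{itemize}
\end{theorem}

For the rest of this section the form is non-degenerate. All three assertions will follow from a pointwise inequality, valid on compact sets that do not depend on the function.

\subsection{A pointwise inequality}

\begin{lemma}\label{LMconst}
Let $\varepsilon>0$, and let $v:B_1\to[0,1]$ be measurable, with mean $\bar v$. Suppose that $|\int v\,\partial_i\varphi\,dx|\le\varepsilon\|\nabla\varphi\|_\infty$ for all $\varphi\in C_c^\infty(B_1)$ and all $i$. Then $\int_{B_1}(v-\bar v)^2dx\le C_d\sqrt\varepsilon$.
\end{lemma}

\begin{proof}
Put $f=v-\bar v$, so that $|f|\le1$ and $\int f\,dx=0$. By Bogovski\u\i's theorem \cite[Theorem~III.3.1]{Ga11}, there is $V\in H^1_0(B_1;\RR^d)$ with $\dv V=f$ and $\|\nabla V\|_2\le C_d$. Let $t>0$. By Lipschitz truncation \cite[Theorem~2.3]{DMS08}, there is a Lipschitz field $W$ vanishing outside $B_1$ such that
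\[
\|\nabla W\|_\infty\le C_dt,\qquad|\{V\ne W\}|\le C_dt^{-2}.
\]
Since $\nabla V=\nabla W$ a.e.\ on $\{V=W\}$, these bounds give $\|\nabla(V-W)\|_1\le C_d/t$. By dilation and mollification, the hypothesis applies to the components of $W$. Hence
\[
\int f^2dx=\int f\dv(V-W)\,dx+\int v\dv W\,dx\le C_d(t^{-1}+\varepsilon t).
\]
Take $t=\varepsilon^{-1/2}$.
\end{proof}

Put $\theta=2^{-d-2}$. Say that $u\in\CC$ \emph{divides} a ball $B$ if $0\le u\le1$ and both $B\cap\{u=0\}$ and $B\cap\{u=1\}$ have Lebesgue measure greater than $\theta|B|$. Let $F_n$ be the set of points $z$ with $|z|\le n$ such that
\begin{equation}\label{EQFn}
\en{u}(\bar B(z,r))\ge r^{d-2}/n\quad\text{whenever $r\le1/n$ and $u$ divides $B(z,r)$.}
\end{equation}
If \eqref{EQFn} fails at $z$ for some $r$ and $u$, then it fails near $z$ for the same $r$ and $u$. So the sets $F_n$ are compact, and they increase with $n$.

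\begin{lemma}\label{LMfull}
The union $\bigcup_nF_n$ has full $m$-measure.
\end{lemma}

\begin{proof}
For $h=(h_1,\dots,h_d)\in\DD(L)^d$ put $T_{ij}=\en{h_i,x_j}$. Let $A^h=(A^h_{ij})$ be the Lebesgue density of the absolutely continuous part of $(T_{ij})$. By Lebesgue's differentiation theorem, almost every $z$ satisfies, as $r\downarrow0$ and for all $i,j$,
\begin{equation}\label{EQLeb}
\begin{aligned}
\big|T_{ij}-A^h_{ij}(z)\,dx\big|(B(z,r))&=o(r^d),\\
\en{h_i}(B(z,r))+\int_{B(z,r)}|Lh_i|\,dm&=O(r^d).
\end{aligned}
\end{equation}

Fix a ball $U$, and choose functions $g_i\in C_c^\infty(\RR^d)$ with $g_i=x_i$ on $U$. Since $\DD(L)$ is dense in $\FF$, there are $h^l\in\DD(L)^d$ with $h^l_i\to g_i$ in $\FF$. By (M1), $A^{h^l}\to a$ in $L^1(U,dx)$, and so a.e.\ on $U$ along a subsequence. Consequently, for $m$-almost every $z$ there is an $h$ such that \eqref{EQLeb} holds and $A:=A^h(z)$ is invertible. Fix such $z$ and $h$. We show that $z\in\bigcup_nF_n$.

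For $u\in\CC$ and $\psi\in C_c^\infty(\RR^d)$, expanding $2\EE(u\psi,h_i)$ by (M3) gives
\begin{equation}\label{EQibp}
\sum_j\int u\,\partial_j\psi\,dT_{ij}=-2\int u\psi\,Lh_i\,dm-\int\psi\,d\en{u,h_i}.
\end{equation}
Suppose that $u$ divides $B=B(z,r)$, and put $v(y)=u(z+ry)$. Let $\varphi\in C_c^\infty(B_1)$ satisfy $\|\nabla\varphi\|_\infty\le1$, so that $|\varphi|\le1$. Apply \eqref{EQibp} to $\psi(x)=\varphi((x-z)/r)$. Together with (M1), this yields
\begin{align*}
r^{d-1}\Big|\sum_jA_{ij}\int v\,\partial_j\varphi\,dy\Big|
\le{}&\frac1r\sum_j\big|T_{ij}-A_{ij}\,dx\big|(B)+2\int_B|Lh_i|\,dm\\
&+\en{u}(B)^{1/2}\en{h_i}(B)^{1/2}.
\end{align*}
By \eqref{EQLeb} and the invertibility of $A$, for small $r$ the hypothesis of Lemma~\ref{LMconst} holds with
\[
\varepsilon=\eta(r)+C\big(r^{2-d}\en{u}(B)\big)^{1/2}.
\]
Here $0<\eta(r)\to0$ as $r\downarrow0$, and neither $\eta$ nor the constant $C$ depends on $u$.

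On the other hand, since $u$ divides $B$,
\[
\int_{B_1}(v-\bar v)^2dy\ge\theta|B_1|\big(\bar v^2+(1-\bar v)^2\big)\ge\tfrac12\theta|B_1| .
\]
So $\varepsilon$ is bounded below by a positive constant depending only on $d$. For small $r$, this bounds $r^{2-d}\en{u}(B)$ from below, uniformly in $u$ and $r$. Thus $z\in F_n$ for large $n$.
\end{proof}

For $u\in\FF$ define
\[
u^*(z):=\sup_{0<r\le1}\big(r^{-d}\en{u}(\bar B(z,r))\big)^{1/2}.
\]
Then $(u+v)^*\le u^*+v^*$, and the Hardy--Littlewood inequality gives
\begin{equation}\label{EQHL}
|\{u^*>t\}|\le C_dt^{-2}\EE(u),\qquad t>0 .
\end{equation}
For $u\in\CC$, let $M_u(z,r)$ be a median of $u$ on $B(z,r)$ with respect to Lebesgue measure.

\begin{proposition}\label{PROpt}
If $u\in\CC$, $z\in F_n$ and $r\le1/n$, then
\begin{equation}\label{EQmed}
|u(z)-M_u(z,r)|\le2\sqrt n\,r\,u^*(z).
\end{equation}
For each $u\in\FF$ there is an $m$-null set outside which
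\begin{equation}\label{EQHaj}
|u(y)-u(z)|\le4\sqrt n\,|y-z|\big(u^*(y)+u^*(z)\big)
\end{equation}
for all $n$ and all $y,z\in F_n$ with $0<|y-z|\le1/(2n)$.
\end{proposition}

\begin{proof}
Let $u\in\CC$, $z\in F_n$ and $r\le1/n$. Suppose that $s<t$ are medians of $u$ on two balls of radius at least $r/2$ contained in $B=B(z,r)$. Take $\chi\in C_c^\infty(\RR^d)$ equal to $1$ near $\bar B$. The function
\[
w=\Big(\frac{u-s\chi}{t-s}\Big)^+\wedge1
\]
takes each of the values $0$ and $1$ on a subset of $B$ of measure at least $2^{-d-1}|B|$. So $w$ divides $B$. Since $\en{w}(\bar B)\le(t-s)^{-2}\en{u}(\bar B)$, it follows from \eqref{EQFn} that
\begin{equation}\label{EQtwo}
t-s\le\sqrt n\,r\,u^*(z).
\end{equation}

Apply \eqref{EQtwo} to consecutive balls in the sequence $B(z,2^{-j}r)$ and sum over $j$. The medians tend to $u(z)$ by continuity, so \eqref{EQmed} follows. If $\delta=|y-z|\le1/(2n)$, then \eqref{EQtwo} with $r=2\delta$ gives
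\[
|M_u(y,\delta)-M_u(z,\delta)|\le2\sqrt n\,\delta\,u^*(z).
\]
Combined with \eqref{EQmed} at $y$ and at $z$, this proves \eqref{EQHaj} for $u\in\CC$.

For $u\in\FF$, choose $u_l\in\CC$ with $\EE_1(u_l-u)\le4^{-l}$. By \eqref{EQHL} and the Borel--Cantelli lemma,
\begin{equation}\label{EQapprox}
u_l\to u\quad\text{and}\quad(u_l-u)^*\to0\qquad m\text{-a.e.}
\end{equation}
Hence \eqref{EQHaj} passes to the limit.
\end{proof}

\subsection{Components, gradients and densities}

\begin{proof}[Proof of Theorem~\ref{THM2}\,(1)]
Let $A$ be invariant, and let $\chi\in C_c^\infty(\RR^d)$ equal $1$ on $U=B(0,n+2)$. Then $u=1_A\chi\in\FF$ by \cite[Theorem~1.6.1]{FOT11}. Its quasi-continuous version takes only the values $0$ and $1$ quasi-everywhere on $U$. By (M4), $\en{u}(U)=0$, so $u^*=0$ on $F_n$. Now \eqref{EQHaj} shows that $1_A$ is $m$-a.e.\ constant on every Borel subset of $F_n$ of diameter at most $1/(2n)$.

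By Lemma~\ref{LMfull}, countably many such subsets $S_l$, each of positive $m$-measure, cover $m$-almost all of $\RR^d$. They can be chosen independently of $A$. Thus, modulo null sets, every invariant set either contains $S_l$ or misses it.

Let $E_l$ be the essential intersection of the invariant sets containing $S_l$. It is realized by a countable intersection, so it is invariant. If $A\subset E_l$ is invariant, then one of $A$ and $E_l\setminus A$ contains $S_l$, and therefore equals $E_l$. So $E_l$ is an effective component. Any two effective components coincide or are disjoint, and the sets $E_l$ cover $m$-almost all of $\RR^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM2}\,(2)]
Let $u\in\FF$ and $t>0$. By \eqref{EQHaj}, outside an $m$-null set, $u$ is $8\sqrt n\,t$-Lipschitz on each subset of $F_n\cap\{u^*\le t\}$ of diameter at most $1/(2n)$. Also $u^*<\infty$ a.e. Extend these restrictions to $\RR^d$ with the same Lipschitz constants, and let $t$ run through the rationals. Rademacher's theorem and the density theorem then show that $u$ is approximately differentiable $m$-a.e., with
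\begin{equation}\label{EQgrad}
|\nabla u|\le8\sqrt n\,u^*\qquad m\text{-a.e.\ on }F_n .
\end{equation}

Suppose first that $u\in\CC$. By Whitney's extension theorem, a Lipschitz function agrees with a $C^1$ function outside a set of arbitrarily small measure. So there are $f_j\in C^1_c(\RR^d)$ such that the sets $Z_j=\{u=f_j\}$ cover $m$-almost all of $\RR^d$. By (M3), $f_j\in\CC$, and the absolutely continuous part of $\en{f_j}$ has density $a\nabla f_j\cdot\nabla f_j$. By (M4), $\en{u-f_j}(Z_j)=0$, so $\en{u}=\en{f_j}$ on $Z_j$. Since $\nabla u=\nabla f_j$ a.e.\ on $Z_j$, the formula holds for $u$.

For general $u\in\FF$, take $u_l\in\CC$ as in \eqref{EQapprox}. By \eqref{EQgrad} applied to $u_l-u$, we have $\nabla u_l\to\nabla u$, $m$-a.e. By (M1), the densities of the absolutely continuous parts of $\en{u_l}$ converge in $L^1(dx)$ to that of $\en{u}$. The formula follows.
\end{proof}

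\begin{proof}[Proof of Theorem~\ref{THM2}\,(3)]
Let $P_n$ be the Borel set of points $z\in F_n$ such that $\rho(z)\le n$ and
\[
|B(z,r)\cap\{\rho<1/n\}|\le\tfrac14|B(z,r)|\qquad\text{for all }r\le1/n .
\]
The function $\rho$ is positive, finite and approximately continuous $m$-a.e. Hence $\bigcup_nP_n$ has full $m$-measure. In this proof, constants $C$ depend only on $n$ and $d$.

We first prove a Sobolev inequality on $P_n$. Let $u\in\CC$ with $\EE_1(u)\le1$, and let $z\in P_n$ and $r\le1/n$. On at least a quarter of $B(z,r)$ we have both $|u|\ge|M_u(z,r)|$ and $\rho\ge1/n$. So $|M_u(z,r)|\le Cr^{-d/2}$, and \eqref{EQmed} gives
\[
|u(z)|\le C\big(r^{-d/2}+r\,u^*(z)\big).
\]
For large $t$, choose $r$ so that $Cr^{-d/2}=t/2$. Then \eqref{EQHL}, and the bound $\rho\le n$ on $P_n$, yield
\[
m(P_n\cap\{|u|>t\})\le Cr^2t^{-2}\le Ct^{-2-4/d}.
\]
Also $m(P_n)\le C$. With $q=2+2/d$ we conclude that
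\begin{equation}\label{EQSob}
\|u\|_{L^q(P_n,m)}\le C\,\EE_1(u)^{1/2}.
\end{equation}
By Fatou's lemma, this holds for all $u\in\FF$.

Next we use Stampacchia's truncation method. Let $R_1$ be the $1$-resolvent of the diffusion, let $A\subset P_n$ be Borel, and put $u=R_11_A$. For $t\ge0$ set
\[
w_t=(u-t)^+,\qquad Y(t)=\int_Aw_t\,dm,\qquad y(t)=m(A\cap\{u>t\}).
\]
Then $\EE_1(w_t)\le\EE_1(u,w_t)=Y(t)$. By H\"older's inequality and \eqref{EQSob}, $Y\le CY^{1/2}y^{1-1/q}$. That is,
\[
Y\le Cy^\beta,\qquad\beta:=2-2/q>1 .
\]
The function $Y$ is Lipschitz, with $Y'=-y\le-(Y/C)^{1/\beta}$ a.e. It therefore vanishes at some $t_0\le CY(0)^{1-1/\beta}\le Cm(A)^{\beta-1}$. Then $\EE_1(w_{t_0})=0$, so $u\le t_0$, $m$-a.e. Since $u$ is quasi-continuous \cite[Theorem~4.2.3]{FOT11},
\begin{equation}\label{EQres}
R_1(x,A)\le Cm(A)^{\beta-1}\qquad\text{for quasi-every }x\in\RR^d .
\end{equation}

For each $n$, fix a countable algebra generating the Borel subsets of $P_n$. Outside one set $N$ of zero capacity, \eqref{EQres} holds for all $n$ and all $A$ in these algebras, and $R_1(x,\cdot)$ does not charge the $m$-null set $\RR^d\setminus\bigcup_nP_n$. For $x\notin N$, the monotone class theorem extends \eqref{EQres} to all Borel sets $A\subset P_n$. Hence $R_1(x,\cdot)\ll m$.

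We finish with the argument of \cite[Theorem~4.2.4]{FOT11}. Let $x\notin N$, $t>0$ and $m(A)=0$. The function $p_{t/2}1_A$ is quasi-continuous and vanishes $m$-a.e., so $Z=\{p_{t/2}1_A>0\}$ has zero capacity. There is thus an $m$-null Borel set $Z'$ such that the diffusion started outside $Z'$ almost surely never hits $Z$. Since $R_1(x,Z')=0$, we have $p_s(x,Z')=0$ for some $s\in(0,t/2)$. The Markov property gives $p_{t/2}(x,Z)=0$, and then $p_t(x,A)=0$.
\end{proof}

\section{Road map to the D-extensions of Brownian motion}\label{SEC5}

In this section $m$ is Lebesgue measure, and Brownian motion means the form $\frac12\int|\nabla u|^2dx$ on $H^1(\RR^d)$. We first build extensions from curves and singular measures. We then show that the construction reaches every extension.

\subsection{Flows and scale measures}

Let $\pi$ be a finite Borel measure on $C([0,1];\RR^d)$. Denote by $BV(\pi)$ the space of continuous functions $u$ on $\RR^d$ with $\int\Var(u\circ\gamma)\,\pi(d\gamma)<\infty$, where $\Var$ is the total variation on $[0,1]$. Each such $u$ defines a finite signed measure $\pi[u]$ on $\RR^d$ by
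\[
\int\varphi\,d\pi[u]:=\int\Big(\int_0^1\varphi(\gamma_t)\,d(u\circ\gamma)_t\Big)\pi(d\gamma),\qquad\varphi\in C_b(\RR^d).
\]

\begin{definition}
The measure $\pi$ is a \emph{flow} with \emph{flux} $\sigma\in L^2(\RR^d;\RR^d)$ and \emph{boundary} $g\in L^2(\RR^d)$ if
\begin{itemize}
\item[(1)] $x_i\in BV(\pi)$ and $\pi[x_i]=\sigma_i\,dx$ for $1\le i\le d$;
\item[(2)] the image of $\pi$ under $\gamma\mapsto\gamma_1$, minus its image under $\gamma\mapsto\gamma_0$, is $g\,dx$.
\end{itemize}
\end{definition}

Let $\pi$ be a flow, $u\in BV(\pi)\cap C_c(\RR^d)$, $\varphi\in C_c^\infty(\RR^d)$ and $\phi\in C^1(\RR)$. The calculus of continuous functions of bounded variation, applied along each path, gives
\begin{gather}
\pi[\phi(u)]=\phi'(u)\,\pi[u],\qquad\pi[\varphi]=\sigma\cdot\nabla\varphi\,dx,\label{EQchain}\\
\pi[u](\RR^d)=\int ug\,dx,\qquad\int\varphi\,d\pi[u]=\int u\,(\varphi g-\sigma\cdot\nabla\varphi)\,dx .\label{EQparts}
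\end{gather}

\begin{definition}
A \emph{scale system} $\bS$ consists of flows $\pi_n$, $n\ge1$, with fluxes $\sigma^n$, and of finite signed measures $\kappa_{nl}=\kappa_{ln}$ on $\RR^d$, subject to two conditions.
\begin{itemize}
\item[(S1)] For a.e.\ $x$, the vectors $\sigma^n(x)$, $n\ge1$, span $\RR^d$.
\item[(S2)] Each $\kappa_{nl}$ is singular to Lebesgue measure, and $\sum_{n,l}\xi_n\xi_l\kappa_{nl}\ge0$ for every finitely supported real sequence $(\xi_n)$.
\end{itemize}
Its \emph{scale measure} is the matrix of measures
\[
\lambda_{nl}:=\sigma^n\cdot\sigma^l\,dx+\kappa_{nl}.
\]
\end{definition}

Let $\Phi=(\varphi_n)$ run through the sequences of bounded Borel functions with finitely many nonzero terms. For $u\in C_c(\RR^d)\cap\bigcap_nBV(\pi_n)$, put
\[
\langle\Phi,u\rangle:=\sum_n\int\varphi_n\,d\pi_n[u],\qquad
\|\Phi\|^2:=\sum_{n,l}\int\varphi_n\varphi_l\,d\lambda_{nl},
\]
and
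\begin{equation}\label{EQES}
\EE^\bS(u):=\sup_\Phi\Big\{\langle\Phi,u\rangle-\tfrac12\|\Phi\|^2\Big\}.
\end{equation}
Let $\CC^\bS$ be the set of those $u$ for which \eqref{EQES} is finite. In electrical terms, \eqref{EQES} is the duality between voltages and currents, and $(\kappa_{nl})$ is a resistance inserted on a null set.

\begin{proposition}\label{PROsys}
For every scale system, $\EE^\bS$ is a closable quadratic form on $\CC^\bS$, and its closure is a D-extension of Brownian motion.
\end{proposition}

\begin{proof}
Each finite block of $(\lambda_{nl})$ has a nonnegative definite density with respect to a dominating measure. So $\sum_{n,l}\varphi_n\varphi_l\lambda_{nl}$ is a nonnegative measure, and $\|\cdot\|$ is a Hilbertian seminorm. The number $2\EE^\bS(u)$ is the squared dual norm of the functional $\langle\cdot,u\rangle$. Hence $\CC^\bS$ is a linear space and $\EE^\bS$ is a quadratic form on it. We check the conditions of Lemma~\ref{LMext}.

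(a) Let $u\in C_c^\infty(\RR^d)$, and write $V=\sum_n\varphi_n\sigma^n$. Then $\langle\Phi,u\rangle=\int V\cdot\nabla u\,dx$ and $\|\Phi\|^2\ge\int|V|^2dx$. Equality holds once the $\varphi_n$ are set to zero on a null set carrying all the $\kappa_{nl}$, and this does not change $V$. By (S1), the fields $V$ are dense in $L^2(\RR^d;\RR^d)$. Therefore $\EE^\bS(u)=\frac12\int|\nabla u|^2dx$.

(b) Let $\phi$ be a $C^1$ contraction. By \eqref{EQchain}, $\langle\Phi,\phi(u)\rangle=\langle\phi'(u)\Phi,u\rangle$. Since $\|\phi'(u)\Phi\|\le\|\Phi\|$, we get $\EE^\bS(\phi(u))\le\EE^\bS(u)$.

(c) The space $C_c^\infty(\RR^d)$ is dense in $L^2$ of every finite measure. So the supremum in \eqref{EQES} may be restricted to $\varphi_n\in C_c^\infty(\RR^d)$. For such $\Phi$, \eqref{EQparts} shows that $\langle\Phi,u\rangle$ is continuous in $u$ for the $L^2$ norm. Thus $\EE^\bS$ is lower semicontinuous.
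\end{proof}

\subsection{Flows of a D-extension}

Now let $(\EE,\FF)$ be any D-extension of Brownian motion. Theorem~\ref{THM2}\,(2) and polarization give
\begin{equation}\label{EQdec}
\en{u,v}=\nabla u\cdot\nabla v\,dx+\en{u,v}^{\mathrm s},\qquad u,v\in\FF,
\end{equation}
where the last term is singular to Lebesgue measure. By (M1), it vanishes when $v\in C_c^\infty(\RR^d)$.

For $h\in\DD(L)$ and $\chi\in C_c^\infty(\RR^d)$, put
\begin{equation}\label{EQsg}
\sigma=\chi\nabla h,\qquad g=-2\chi Lh-\nabla\chi\cdot\nabla h .
\end{equation}
Both are square integrable and vanish off $\supp\chi$. If $u$ is locally in $\CC$ on $\RR^d$, the Leibniz rule gives
\begin{equation}\label{EQdiv}
\int\chi\,d\en{h,u}=2\EE(h,\chi u)-\int u\,d\en{h,\chi}=\int ug\,dx .
\end{equation}

We turn this identity into a flow by the superposition principle \cite[Theorem~7.1]{AT14}, which states the following. Let $(\tau_t)_{0\le t\le1}$ be a weakly continuous family of probability measures on $\RR^{\mathbb N}$. Let $c^i_t(y)$ be Borel functions of $(t,y)$ with $\int_0^1\!\int|c^i_t|\,d\tau_t\,dt<\infty$ for each $i$. Suppose that
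\begin{equation}\label{EQcont}
\frac{d}{dt}\int\Psi\,d\tau_t=\sum_i\int c^i_t\,\partial_i\Psi\,d\tau_t
\end{equation}
for every $C^1_b$ function $\Psi$ of finitely many coordinates. Then some probability measure on $C([0,1];\RR^{\mathbb N})$ has the marginals $\tau_t$, and is concentrated on paths $y$ whose coordinates are absolutely continuous with $\dot y^i_t=c^i_t(y_t)$ for a.e.\ $t$.

\begin{lemma}\label{LMflow}
Let $(f_j)$ be a sequence in $\CC$, and let $\sigma$ and $g$ be as in \eqref{EQsg}, with $\chi\not\equiv0$. There is a flow $\pi$ with flux $\sigma$ and boundary $g$ such that $f_j\in BV(\pi)$ for all $j$.
\end{lemma}

\begin{proof}
Let $K=\supp\chi$, and consider the map
\[
\ff=(\ff_1,\ff_2,\dots):=(x_1,\dots,x_d,f_1,f_2,\dots):\RR^d\to\RR^{\mathbb N}.
\]
It is a homeomorphism from $K$ onto the compact set $\ff(K)$. Put $T_i=\chi\,\en{h,\ff_i}$, and choose a finite nonzero measure $\tau$ on $K$ with $|T_i|\ll\tau$ for all $i$. Following the linear interpolation of Dacorogna and Moser \cite{DM90}, define
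\[
\tau_t=\tau+(|g|+tg)\,dx,\qquad c^i_t=\frac{dT_i}{d\tau_t},\qquad0\le t\le1 .
\]
We take $c^i_t$ to be a quotient of densities with respect to $\tau+dx$, so that it is jointly Borel. Note that $\int|c^i_t|\,d\tau_t=|T_i|(K)$.

Taking $u=1$ in \eqref{EQdiv} gives $\int g\,dx=0$. So all the measures $\tau_t$ have the same mass. Taking $u=\Psi\circ\ff$ and using (M3), we obtain
\[
\frac{d}{dt}\int\Psi\circ\ff\,d\tau_t=\int(\Psi\circ\ff)\,g\,dx=\sum_i\int c^i_t\,(\partial_i\Psi)\circ\ff\,d\tau_t .
\]
After normalization and transport by $\ff$, this is \eqref{EQcont}.

Almost every path given by the superposition principle lies in $\ff(K)$ at all rational times, and hence at all times. Pulling the paths back by $\ff$ and undoing the normalization, we get a finite measure $\pi$ on $C([0,1];K)$ with marginals $\tau_t$. For $\pi$-almost every $\gamma$, each $\ff_i\circ\gamma$ is absolutely continuous with derivative $c^i_t(\gamma_t)$. Therefore
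\[
\int\Var(\ff_i\circ\gamma)\,\pi(d\gamma)=|T_i|(K),\qquad\pi[\ff_i]=\int_0^1c^i_t\,\tau_t\,dt=T_i .
\]
For $i\le d$ we have $T_i=\sigma_i\,dx$ by \eqref{EQdec}. Finally, $\tau_1-\tau_0=g\,dx$.
\end{proof}

\subsection{Characterization of D-extensions}

\begin{theorem}\label{THM3}
Let $d\ge1$. A form $(\EE,\FF)$ on $L^2(\RR^d)$ is a D-extension of $d$-dimensional Brownian motion if and only if it is the closure of $(\EE^\bS,\CC^\bS)$ for some scale system $\bS$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{PROsys}. For necessity, let $(\EE,\FF)$ be a D-extension. Choose a sequence $(f_j)$ in $\CC$ which is dense in $\FF$. Choose a countable set $H\subset\DD(L)$ which is dense for the graph norm; it is then dense in $\FF$ as well. For each integer $R\ge1$, choose a function in $C_c^\infty(\RR^d)$ with values in $[0,1]$ which equals $1$ on $B(0,R)$.

Enumerate as $(h_n,\chi_n)$ all pairs formed by an element of $H$ and one of these cutoff functions. Let $\pi_n$ be the flow given by Lemma~\ref{LMflow} for this pair, with flux $\sigma^n$ and boundary $g_n$. Put
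\[
\kappa_{nl}:=\chi_n\chi_l\,\en{h_n,h_l}^{\mathrm s}.
\]
By \eqref{EQdec}, the scale measure is
\begin{equation}\label{EQlam}
\lambda_{nl}=\chi_n\chi_l\,\en{h_n,h_l}.
\end{equation}
This matrix is nonnegative definite, and so is its singular part. Thus (S2) holds. For $\varphi\in C_c^\infty(\RR^d)$ and $h\in H$, we have $\int|\nabla h-\nabla\varphi|^2dx\le2\EE(h-\varphi)$. So $\nabla\varphi$ is an a.e.\ limit of gradients of elements of $H$. Taking $\varphi=x_i$ on large balls gives (S1). We have therefore defined a scale system $\bS$.

Let $u\in\CC\cap\bigcap_nBV(\pi_n)$ and $\varphi\in C_c^\infty(\RR^d)$. By \eqref{EQparts}, by \eqref{EQdiv} applied to $\varphi u$, and by the Leibniz rule,
\[
\int\varphi\,d\pi_n[u]=\int\chi_n\,d\en{h_n,\varphi u}-\int\chi_nu\,d\en{h_n,\varphi}=\int\varphi\chi_n\,d\en{h_n,u}.
\]
So $\pi_n[u]=\chi_n\en{h_n,u}$. The matrix of mutual energy measures of $u,h_1,h_2,\dots$ is nonnegative definite. With \eqref{EQlam}, this gives
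\[
\en{u}(\RR^d)-2\langle\Phi,u\rangle+\|\Phi\|^2\ge0
\]
for every $\Phi$. Hence
\begin{equation}\label{EQle}
\EE^\bS(u)\le\EE(u),\qquad u\in\CC\cap\textstyle\bigcap_nBV(\pi_n).
\end{equation}
In particular, every $f_j$ belongs to $\CC^\bS$.

Conversely, let $u\in\CC^\bS$ and $h\in H$. Choose $n$ such that $h_n=h$ and $\chi_n=1$ near $\supp u$. Let $\Phi$ have the constant $1$ as its $n$-th term and zero elsewhere. Then
\[
\langle\Phi,u\rangle=\int ug_n\,dx=-2\int u\,Lh\,dx,\qquad\|\Phi\|^2\le2\EE(h).
\]
It follows that
\[
\EE^\bS(u)\ge-2\int u\,Lh\,dx-\EE(h).
\]
By density, this holds for all $h\in\DD(L)$. For the spectral truncation $h=1_{[0,R]}(-L)u$, the right side equals $\EE(h)$. Letting $R\to\infty$, we find that $u\in\FF$ and $\EE(u)\le\EE^\bS(u)$.

Together with \eqref{EQle}, this shows that $\CC^\bS\subset\CC$ and that $\EE^\bS=\EE$ on $\CC^\bS$. Since $\CC^\bS$ contains the dense sequence $(f_j)$, its closure is $\FF$.
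\end{proof}

\section{Further remarks}\label{SEC6}

\subsection{Return to the line}

Let $d=1$, and let $\lambda_\bs$ be the scale measure of a D-extension of Brownian motion, in the sense of \cite{LSY}. By \cite[Theorem~3.1]{LSY}, $\lambda_\bs=dx+\kappa$ with $\kappa$ singular. The energy measures are
\[
\en{u,v}=\frac{du}{d\lambda_\bs}\frac{dv}{d\lambda_\bs}\,\lambda_\bs .
\]
So \eqref{EQlam} becomes $\lambda_{nl}=\sigma^n\sigma^l\lambda_\bs$, where $\sigma^n$ stands for the version $\chi_n\,dh_n/d\lambda_\bs$ of the flux. The matrix has rank one and reduces to $\lambda_\bs$.

One feature of the one-dimensional theory is not recovered. Effective intervals and their scale functions are uniquely determined by the form. In $\RR^d$ the effective components and the decomposition \eqref{EQdec} are unique, but many scale systems produce the same extension.

\subsection{Sharpness of Theorem~\ref{THM2}}

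Infinitely many effective components can occur in every dimension. In Example~\ref{EXAcantor}, the function $1-\mathfrak c(|x|)$ has zero energy, so its level sets are invariant, and infinitely many of them have positive measure.

The invertibility of $a$ cannot be dropped. Consider the closure of the form $\frac12\int(\partial_1u)^2dx$ on $C_c^\infty(\RR^2)$. Its diffusion stays on a horizontal line. It has no effective component, and its transition function is singular to Lebesgue measure.

\end{document}
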